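\documentclass{article}

\usepackage[]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dist}{dist}

\title{On the Length of Anti-Powers in Power-Free Words\\ and Pisot Morphic Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-anti-power} is a word made of $k$ pairwise distinct blocks of equal length. Fici, Restivo, Silva, and Zamboni proved that every word of some length $N(\ell,k)$ contains an $\ell$-power or a $k$-anti-power, and they asked how these Ramsey numbers grow. The known bounds for $N(k,k)$ have orders $k^2$ and $k^5$. We determine $N(\ell,k)$ to within a factor of $O(\log k)$ for all $\ell\geq 3$ and $k\geq 2$, over every alphabet with at least two letters. In particular, $N(k,k)=k^{4+o(1)}$, and a conjecture of Fleischer, Riasat, and Shallit is false. Berger and Defant conjectured that in a well-behaved morphic word, a $k$-anti-power with blocks of length $O(k)$ starts at every position. This was known for uniformly recurrent aperiodic fixed points of uniform morphisms and for the Fibonacci word. We prove it for all aperiodic words generated by Pisot morphisms, on any number of letters, and we characterize the automatic words for which it holds. The block length is found with the topological Tverberg theorem.
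\end{abstract}

\section{Introduction}

A Ramsey-type theorem says that a pattern cannot be avoided forever, and it immediately raises the question of how long one has to wait. This paper takes up that question for the anti-Ramsey theory of words begun by Fici, Restivo, Silva, and Zamboni \cite{FRSZ}. An \emph{$\ell$-power} is a word $u^\ell$ with $u$ nonempty. A \emph{$k$-anti-power} is a word $u_1\cdots u_k$ whose \emph{blocks} $u_1,\ldots,u_k$ all have the same length and are pairwise distinct. The founding theorem of the subject states that every infinite word contains powers of all orders or anti-powers of all orders. Much of the later work \cite{BD,Burcroff,Defant,FRS,Gaetz,Garg,Narayanan,Postic} asks how long these anti-powers have to be, either in the worst case or in words with a self-similar structure. We prove one theorem of each kind.

Fix an alphabet with at least two letters, and let $N(\ell,k)$ be the least $N$ such that every word of length $N$ over this alphabet contains an $\ell$-power or a $k$-anti-power. Fici et al.\ left the growth of these numbers as an open problem. The following bounds are known.

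\begin{theorem}\label{known}
~
\begin{enumerate}
\item (Fici, Restivo, Silva, Zamboni \cite{FRSZ}) If $k>2$, then $k^2-1\leq N(k,k)\leq k^3\binom k2$.
\item (Burcroff \cite{Burcroff}) If $k>3$, then $2k^2-2k\leq N(k,k)\leq (k^3-k^2+k)\binom k2$.
\item (Riasat \cite{Riasat}; see \cite{FRS}) We have $N(\ell,k)=O(\ell k^4)$.
\item (Fleischer, Riasat, Shallit \cite{FRS}) If $k\geq3$ and $\ell\geq\max\{k-1,4\}$, then $N(\ell,k)\geq(2k-4)\ell$.
\end{enumerate}
\end{theorem}

On the basis of numerical evidence, Fleischer, Riasat, and Shallit conjectured that for binary words the last bound is correct up to an additive term depending only on $k$. Our first result shows that the truth is far from both ends of the known range, and it reduces the gap to a single logarithm.

\begin{theorem}\label{ramsey}
There are absolute constants $c,C>0$ such that for every alphabet with at least two letters and all $\ell\geq 3$ and $k\geq 2$,
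\[
c\left(\ell k^2+\min\{\ell,k\}\,k^3\right)\ \leq\ N(\ell,k)\ \leq\ C\left(\ell k^2+\min\{\ell,k\}\,k^3\log k\right).
\]
In particular, $ck^4\leq N(k,k)=O(k^4\log k)$.
\end{theorem}

The two sides have the same order when $\ell\geq k^2\log k$. We will also see that the conjecture of Fleischer, Riasat, and Shallit fails for every $k\geq 6$.

By Theorem \ref{ramsey}, a cube-free word may make us wait until the blocks have length about $k^2$. One expects to do much better in words generated by morphisms. A \emph{morphism} is a map between free monoids that respects concatenation. It is \emph{non-erasing} if no letter maps to the empty word, and \emph{uniform} if the images of all letters have the same length. If $\mu:\mc A^*\to\mc A^*$ is non-erasing and $\mu(a)$ has the letter $a$ as a proper prefix, then the words $\mu^n(a)$ converge to an infinite word $\mu^\omega(a)$, which is said to be \emph{generated} by $\mu$. An infinite word is \emph{morphic} if it has the form $\varphi(\mu^\omega(a))$ for a non-erasing morphism $\varphi$. It is \emph{automatic} if we can take $\mu$ to be uniform and $\varphi$ to send letters to letters.

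The following conjecture was posed with its hypothesis deliberately unspecified.

\begin{conjecture}[Berger, Defant \cite{BD}]\label{conj}
Every sufficiently well-behaved aperiodic morphic word admits a constant $C$ such that, for each $k\geq1$, a $k$-anti-power with block length at most $Ck$ starts at every position.
\end{conjecture}

The conjecture grew out of work of Defant \cite{Defant}, Narayanan \cite{Narayanan}, and Gaetz \cite{Gaetz} on the Thue--Morse word. Berger and Defant proved it for aperiodic uniformly recurrent binary words generated by a uniform morphism, and they asked for the removal of the words ``binary'' and ``uniform.'' Garg \cite{Garg} and Postic \cite{Postic} removed the first. Garg also treated one non-uniform example, the Fibonacci word, through its description by a rotation of the circle.

We replace uniformity with an asymptotic condition. Say that a morphic word has \emph{Pisot growth} if it can be written as $\varphi(\mu^\omega(a))$ in such a way that, for some real numbers $\lambda>1$ and $c_b>0$,
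\begin{equation}\label{growth}
|\varphi(\mu^n(b))|=c_b\lambda^n+o(1)\qquad\text{as }n\to\infty,\text{ for every }b\in\mc A.
\end{equation}
Automatic words satisfy \eqref{growth} with no error term. The other main examples come from \emph{Pisot morphisms}. These are the morphisms whose incidence matrix (which counts the occurrences of each letter in the image of each letter) is primitive and has all of its eigenvalues, other than the dominant one, in the open unit disk. For such a morphism, \eqref{growth} follows from the Perron--Frobenius theorem, whatever $\varphi$ may be. The Fibonacci morphism $0\mapsto01$, $1\mapsto0$ and the Tribonacci morphism $0\mapsto01$, $1\mapsto02$, $2\mapsto0$ are the best-known examples.

There is one obvious obstruction to Conjecture \ref{conj}: a very high power of a short word contains no short anti-power of large order. Following \cite{FRSZ}, we call a word \emph{$\omega$-power-free} if no nonempty word occurs in it with arbitrarily large exponent. Our second result says that for words of Pisot growth there is no other obstruction. It requires no recurrence hypothesis, and it provides a single block length that works at all positions.

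\begin{theorem}\label{pisot}
For a morphic word $W$ of Pisot growth, the following are equivalent.
\begin{enumerate}
\item The word $W$ is $\omega$-power-free.
\item There is a constant $C$ such that, for each $k\geq 1$, a $k$-anti-power with block length at most $Ck$ starts at every position of $W$.
\item There is a constant $C$ such that, for each $k\geq 1$, there is a positive integer $m\leq Ck$ for which every factor of $W$ of length $km$ is a $k$-anti-power.
\end{enumerate}
\end{theorem}

A word generated by a primitive morphism is uniformly recurrent, as are its non-erasing images, and an aperiodic uniformly recurrent word is $\omega$-power-free. We therefore obtain the following.

\begin{corollary}
The conclusion of Conjecture \ref{conj} holds for every aperiodic word that is generated by a Pisot morphism, or is the image of such a word under a non-erasing morphism. It holds for an automatic word if and only if that word is $\omega$-power-free.
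\end{corollary}

We prove Theorem \ref{ramsey} in Section \ref{sec:ramsey} and Theorem \ref{pisot} in Section \ref{sec:pisot}. The two sections can be read independently.

\subsection*{Terminology}
Alphabets are finite, and positions in a word are numbered from $0$. A \emph{factor} is a string of consecutive letters, $|w|$ is the length of $w$, and $u^\omega=uuu\cdots$. The \emph{distance} between two occurrences of a word is the difference of their starting positions. A word has \emph{period} $p$ if any two of its letters at distance $p$ agree, and it is \emph{$\ell$-power-free} if none of its factors is an $\ell$-power. An infinite word is \emph{aperiodic} if none of its suffixes has a period, and \emph{uniformly recurrent} if each of its factors recurs with bounded gaps. We will use the fact that if $w$ has two occurrences at distance $p>0$ in some word, then $w$ has period $p$.

\section{Avoiding Powers and Anti-Powers}\label{sec:ramsey}

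We start with the upper bound. Each block length that fails to give an anti-power must divide the distance between two equal factors, and a word without powers has few such distances. As in the hashing argument of Fredman, Koml\'os, and Szemer\'edi \cite{FKS}, we restrict attention to prime divisors, so that no distance is counted twice.

\begin{proposition}\label{upper}
There is an absolute constant $C_0$ with the following property. Let $\ell,k\geq2$, let $e=\min\{\ell,2k\}$, and let $h\geq\max\{\ell k,\,C_0ek^2\log k\}$ be an integer. Then every word of length $4kh$ contains an $\ell$-power or a $k$-anti-power.
\end{proposition}

\begin{proof}
Suppose that $w$ has length $4kh$ and contains neither. Let $x$ be a factor of $w$ of length $h$, and let $p$ be its least period. Since $x$ is $\ell$-power-free, $p>h/\ell\geq k$. By the minimality of $p$, the prefix of $x$ of length $p$ has $p$ distinct cyclic rotations. If $h\geq k(p+1)$, then the first $k$ blocks of length $p+1$ in $x$ begin with $k$ different rotations, so they form an anti-power (this observation also appears in \cite{Burcroff}). Hence $h<k(p+1)\leq2kp$. We have shown that $p>h/e$. Distinct occurrences of $x$ are thus at distance greater than $h/e$, and $x$ occurs at most $4ke$ times in $w$.

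Cut $w$ into $4k$ segments of length $h$. Let $S$ be the set of integers $s>0$ such that one of the segments occurs again $s$ positions to its right. Then $|S|\leq16ek^2$.

Now let $m$ be a prime with $2h\leq m\leq 4h$. The prefix of $w$ of length $km$ is not a $k$-anti-power, so it has two equal blocks at a distance $jm$ with $1\leq j<k$. The first of these contains a whole segment, so $jm\in S$. Since $m$ is the largest prime factor of $jm$, different primes give different elements of $S$. By Chebyshev's estimate for the number of primes between $2h$ and $4h$, we obtain $h/\log h=O(ek^2)$ with an absolute implied constant. On the other hand, $t/\log t$ is increasing for $t\geq3$, and $C_0ek^2\log k\leq 2C_0k^4$, so
\[
\frac h{\log h}\geq\frac{C_0ek^2\log k}{\log(2C_0k^4)}\geq\frac{C_0}{4+\log_2(2C_0)}\,ek^2.
\]
This is a contradiction if $C_0$ is large enough.
\end{proof}

The two terms in the lower bound come from different constructions. The first is a variant of the construction in \cite{FRS}, in which the period $2$ is replaced by a period close to $k/2$.

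\begin{lemma}\label{easy}
If $\ell\geq k\geq4$, then $N(\ell,k)>\lfloor k^2/4\rfloor(\ell-1)$.
\end{lemma}

\begin{proof}
Put $p=\lfloor k/2\rfloor$ and $u=0^{p-1}1$. Let $w$ consist of $k-p$ copies of $u^{\ell-1}$, with an extra $1$ inserted between consecutive copies. Then $|w|\geq\lfloor k^2/4\rfloor(\ell-1)$. Among any $k$ consecutive blocks of equal length, at least $p+1$ contain no inserted letter. These are factors of $u^\omega$, which has at most $p$ factors of each length. So $w$ contains no $k$-anti-power.

Suppose $z^\ell$ is a factor of $w$, with $z$ nonempty. If $z^\ell$ contains $11$, then it does so at least $\ell-1$ times, whereas $w$ contains $11$ only $k-p-1$ times. Hence $z^\ell$ is a factor of $1u^{\ell-1}$. Since $\ell>p$, the word $z$ contains a $1$, and this forces $|z|\geq p$. But then $|z^\ell|\geq\ell p>|1u^{\ell-1}|$.
\end{proof}

Since $\lfloor k^2/4\rfloor>2k-4$ for $k\geq6$, this already disproves the conjecture of Fleischer, Riasat, and Shallit. The two coefficients agree for $k=3,4,5$.

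The second construction is the main one. By an \emph{$m$-repeat} we mean a pair of occurrences of a word of length $2m$ whose distance is a positive multiple of $m$. If a word of length $km$ contains an $m$-repeat, then it is not a $k$-anti-power: the first occurrence contains a whole block, and the matching part of the second occurrence is another block.

\begin{proposition}\label{construction}
Let $K\geq1$ be a power of $4$, and let $e$ be an integer with $1\leq e\leq K$. There is an infinite $(e+1)$-power-free word $W$ on $11$ letters such that, for every positive integer $m\leq4eK^2$, every factor of $W$ of length $2^{22}Km$ contains an $m$-repeat.
\end{proposition}

Here is the idea. Periodic stretches with period about $K$ and exponent $e$ deal with all $m\leq eK$ by the pigeonhole principle. To go further, we use stretches with period $q^2$, where $q$ is a prime that may be of order $K$. There are now too many phases for the pigeonhole principle, so we prescribe them, giving the $t^\text{th}$ stretch the phase $qt^2$. As in the Sidon sets of Erd\H os and Tur\'an \cite{ET}, the point of the square is that $(t+A)^2-t^2$ takes every value modulo $q$ when $A\not\equiv0\pmod q$. One prime handles one range of block lengths. The room needed by the different ranges decreases geometrically, so they all fit into one word.

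\begin{proof}
By Thue's theorem \cite{Thue}, there are infinite square-free words $\alpha_1\alpha_2\cdots$, $\beta_1\beta_2\cdots$, and $\gamma_1\gamma_2\cdots$ over three disjoint ternary alphabets. We speak of $\alpha$-letters, $\beta$-letters, and $\gamma$-letters. Take two more letters $\#$ and $\$$, and set
\[
u=\alpha_1\cdots\alpha_{8K-1}\#,\qquad B=u^e\beta_1u^e\beta_2u^e\beta_3\cdots.
\]
For each $G\in\{1,2,4,\ldots,\sqrt K\}$, define $h_G$ and choose a prime $q_G$ so that
\[
h_G=256e(K/G)^2,\qquad 256K/G<q_G\leq512K/G.
\]
Since $G^2\leq K$, we have
\begin{equation}\label{params}
256eK\leq h_G<eq_G^2\qquad\text{and}\qquad q_G>256G.
\end{equation}
Let $v_G$ be the word of length $q_G^2$ that consists of a prefix of $B$ followed by $\$$.

Divide the nonnegative integers into consecutive intervals of length $T=\sum_G3Gh_G$, which we call \emph{rounds} and number $0,1,2,\ldots$. Because $Gh_G=h_1/G$, we have $3h_1\leq T<6h_1$. That is, for every $G$,
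\begin{equation}\label{T}
3G^2h_G\leq T<6G^2h_G.
\end{equation}
Subdivide all rounds in the same way, so that for each $G$ a round contains $3G$ consecutive intervals of length $h_G$. We call these the \emph{$G$-slots} of the round and number them $0,\ldots,3G-1$. The $G$-slot with number $i$ in round $a$ receives the \emph{label} $t=aG+i$. (Different slots may share a label.) We obtain $W$ by filling each $G$-slot with label $t$ as follows.
\begin{itemize}
\item The first $3h_G/4$ positions form the \emph{head} of the slot. If position $x$ of $W$ lies in the head, then it receives the letter in position $(x-q_Gt^2)\bmod q_G^2$ of $v_G$. Thus the head spells a factor of $v_G^\omega$.
\item The head is followed by a $\gamma$-letter, then by the prefix of $B$ of length $h_G/4-2$, which we call the \emph{tail}, and then by another $\gamma$-letter.
\end{itemize}
The $\gamma$-letters are chosen so that, read from left to right through $W$, they spell $\gamma_1\gamma_2\cdots$.

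\medskip
\noindent\emph{Powers.} Suppose $z^{e+1}$ is a factor of $W$, with $z$ nonempty. If $z$ contained a $\gamma$-letter, then erasing all other letters from $z^2$ would produce a square in $\gamma_1\gamma_2\cdots$. So $z^{e+1}$ lies in a head or a tail. If $z$ contained $\$$, then $z^{e+1}$ would lie in the head of a $G$-slot and $|z|\geq q_G^2$, contrary to $h_G<eq_G^2$. So $z^{e+1}$ is a factor of $B$. The erasing argument now shows that $z$ has no $\beta$-letter, so $z^{e+1}$ is a factor of $u^e$. As $u^e$ has only $e$ copies of $\#$, the word $z$ has none. Then $z^2$ is a factor of $\alpha_1\alpha_2\cdots$, which is impossible.

\medskip
For the rest of the proof, fix $m\leq4eK^2$ and an interval $J$ of $2^{22}Km$ positions.

\medskip
\noindent\emph{Short blocks.} Suppose $m\leq eK$. Call an interval \emph{clean} if it lies in a tail, or in the head of a $G$-slot with $q_G^2\geq8m$. We claim that $J$ contains disjoint clean intervals, each of length at least $8m$, of total length at least $|J|/15$.

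If some $G$-slot meets $J$ in at least $|J|/3$ positions, then $q_G^2>h_G/e\geq|J|/(3K)\geq8m$. Its head or its tail meets $J$ in at least $(|J|/3-2)/2\geq|J|/15$ positions, and this one interval proves the claim. Otherwise, the slots contained in $J$ have total length at least $|J|/3$, since at most two other slots meet $J$. By \eqref{params}, the tail of a $G$-slot has length $h_G/4-2\geq h_G/5\geq8m$, so the tails of these slots prove the claim.

It follows that $J$ contains at least $|J|/(15\cdot16m)>8K$ disjoint clean intervals of length exactly $8m$. Within a head or a tail, any two $\beta$-letters are more than $|u^e|=8eK\geq8m$ apart. Each of our intervals therefore contains at most one $\beta$-letter and at most one $\$$. It also contains three disjoint intervals of length $2m$ that start at multiples of $m$. One of the three has no $\beta$-letter and no $\$$, so it spells a factor of $u^\omega$. Since $u^\omega$ has at most $8K$ factors of length $2m$, two of the factors found in this way are equal. They form an $m$-repeat in $J$.

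\medskip
\noindent\emph{Long blocks.} Suppose $eK<m\leq4eK^2$. Choose $G$ so that $h=h_G$ satisfies $h/256<m\leq h/64$, and write $q=q_G$. We first find a multiple of $qm$ that approximately carries $G$-slots to $G$-slots. Dirichlet's approximation theorem, applied to $qm/T$, gives integers $j$ and $a$ with $1\leq j\leq12G$ such that $s=jqm$ satisfies
\[
|s-aT|<\frac T{12G}<\frac{Gh}2.
\]
Note that $a\geq0$. Write
\[
s=aT+bh+\xi,\qquad b\in\Z,\quad|\xi|\leq h/2.
\]
Then $|b|<(G+1)/2\leq G$. We claim that $A=aG+b$ satisfies $0<A<q$. If $a\geq1$, then $A>0$ because $|b|<G$. If $a=0$, then $s\geq qm>h$, so $A=b>0$. For the other inequality, \eqref{T} gives
\[
3aG^2h\leq aT<s+\frac{Gh}2\leq\frac{12Gqh}{64}+\frac{Gh}2.
\]
Hence $A<q/16+1/6+G<q$, by \eqref{params}.

As $q$ is an odd prime, the congruence
\begin{equation}\label{cong}
2At+A^2\equiv jm\pmod q
\end{equation}
has a solution $t$ among any $q$ consecutive integers. Let $n=\lceil q/G\rceil$, and consider the first $n$ rounds that begin at or after the start of $J$. In these rounds, the labels of the $G$-slots numbered $G,\ldots,2G-1$ form $nG\geq q$ consecutive integers. Choose one of these slots, say number $i$ in round $a_0$, whose label $t$ satisfies \eqref{cong}.

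Since $0\leq i+b<3G$, round $a_0+a$ has a $G$-slot with number $i+b$. This second slot has label $t+A$ and is the translate of the first by $s-\xi$. The positions $x$ in the first head for which $x+s$ lies in the second head therefore form an interval of length $3h/4-|\xi|\geq h/4\geq2m$. For each such $x$, we have
\[
\bigl(x+s-q(t+A)^2\bigr)-\bigl(x-qt^2\bigr)=q\,(jm-2At-A^2)\equiv0\pmod{q^2},
\]
so positions $x$ and $x+s$ carry the same letter. Because $s$ is a positive multiple of $m$, we have found an $m$-repeat. It lies within the first $(n+1)T+s$ positions from the start of $J$, and
\[
(n+1)T+s\leq\frac{3q}G\cdot6G^2h+12Gqm\leq4620\,qGm\leq4620\cdot512\,Km<|J|.\qedhere
\]
\end{proof}

To pass from eleven letters to two, we use two results on morphisms. A morphism is called \emph{$\ell$-power-free} (\emph{cube-free} if $\ell=3$) if it maps $\ell$-power-free words to $\ell$-power-free words.

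\begin{theorem}\label{coding}
~
\begin{enumerate}
\item (Brandenburg \cite{Brandenburg}) For every finite alphabet $\mc A$, there is a non-erasing uniform cube-free morphism $\mc A^*\to\{0,1\}^*$.
\item (Wlazinski \cite{Wlazinski}) A uniform cube-free morphism is $\ell$-power-free for every $\ell\geq4$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ramsey}]
The upper bound follows from Proposition \ref{upper}. It suffices to prove the lower bound for binary words. Fix a morphism $\psi$ from an $11$-letter alphabet to $\{0,1\}^*$ as in Theorem \ref{coding}, and let $D$ be the length of the image of a letter. If $k<2^{23}D$, then the bound $N(\ell,k)\geq\ell$, witnessed by $0^{\ell-1}$, is enough. So assume $k\geq2^{23}D$.

Let $K$ be the largest power of $4$ with $2^{23}DK\leq k$, let $e=\min\{\ell-1,K\}$, and let $W$ be the word from Proposition \ref{construction}. Then $\psi(W)$ is $\ell$-power-free. Let $m\leq4eK^2$. A factor of $\psi(W)$ of length $km$ contains the image of a factor of $W$ of length $2^{22}Km$. The latter contains an $m$-repeat, and so does its image, because $\psi$ multiplies all distances by $D$. Thus $\psi(W)$ has no $k$-anti-power with block length at most $4eK^2$, and its prefix of length $4eK^2k$ has no $k$-anti-power at all. Since $K>k/(2^{25}D)$, we obtain
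\[
N(\ell,k)>4eK^2k\geq c'\min\{\ell,k\}\,k^3
\]
for an absolute constant $c'>0$. If $\ell<k$, then $\ell k^2\leq\min\{\ell,k\}\,k^3$, and we are done. If $\ell\geq k$, then Lemma \ref{easy} supplies the term $\ell k^2$.
\end{proof}

\textit{Remark.} If an infinite word is $\ell$-power-free, then the count in the proof of Proposition \ref{upper} can be made with $e=\ell$, and it then involves only anti-powers that are prefixes. So in every such word, a $k$-anti-power with block length $O_\ell(k^2\log k)$ starts at every position. This is the general bound against which Theorem \ref{pisot} should be compared.

\section{Anti-Powers in Morphic Words of Pisot Growth}\label{sec:pisot}

The proofs in \cite{BD,Garg,Postic} for uniform morphisms use divisibility: distances between long equal factors are multiples of large numbers built from a few fixed primes, and one picks a block length coprime to those primes. A non-uniform morphism offers no such divisibility. We will show instead that the relevant distances lie in boundedly many translates of a multidimensional arithmetic progression with $O(k)$ elements. Counting primes as in Proposition \ref{upper} would then give a block length of order $k\log k$. The following lemma removes the logarithm.

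\begin{lemma}\label{modulus}
For all positive integers $d,r,\rho,Q$, there is a constant $C$ with the following property. Let $H$ be a positive integer, and let $x_1,\ldots,x_d,\delta_1,\ldots,\delta_r$ be integers of absolute value at most $H^\rho$. Assume that every prime dividing all of $x_1,\ldots,x_d$ divides $Q$. Then some positive integer $m\leq CH^d$ divides no nonzero integer of the form
\[
y_1x_1+\cdots+y_dx_d+\delta_j\qquad(y_i\in\Z,\ |y_i|\leq H,\ 1\leq j\leq r).
\]
\end{lemma}

We deduce the lemma from the topological Tverberg theorem.

\begin{theorem}[B\'ar\'any, Shlosman, Sz\H ucs \cite{BSS}]\label{tverberg}
Let $q$ be a prime, let $n\geq1$, and let $\Delta$ be a simplex of dimension $(q-1)(n+1)$. For every continuous map $f:\Delta\to\R^n$, there are $q$ points in pairwise disjoint faces of $\Delta$ at which $f$ takes the same value.
\end{theorem}

We will arrange the candidates for $m$ in a simplex, with disjoint faces giving coprime candidates. A candidate fails only if a certain lattice has a short vector, and nearby candidates tend to fail because of the same subspace of short vectors. Theorem \ref{tverberg} then produces many coprime candidates that fail for the same reason, and this gives one small integer too many large divisors. The device of covering a family of lattices according to the spans of their short vectors is borrowed from McMullen's work on Minkowski's conjecture \cite{McMullen}.

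\begin{proof}[Proof of Lemma \ref{modulus}]
Put $D=d+r$. Let $L:\Z^D\to\Z$ be the linear form with coefficients $x_1,\ldots,x_d,\delta_1,\ldots,\delta_r$, and set
\[
\mc B=[-H,H]^d\times[-1,1]^r,\qquad\Lambda_m=\{v\in\Z^D: m\text{ divides }L(v)\}.
\]
It suffices to find $m\leq CH^d$ such that $L$ vanishes on $\Lambda_m\cap\mc B$.

Fix a prime $q>\rho$, put $\nu=(q-1)(2D+1)$, and fix distinct primes $p_0,\ldots,p_\nu$ that do not divide $Q$. Set
\[
P=p_0\cdots p_\nu,\qquad C_1=(2DP^D+1)^D,\qquad M=2DPC_1H^d,\qquad\eta=\frac{\log2}{\log M}.
\]
Let $\Delta$ be the simplex of all $\theta=(\theta_0,\ldots,\theta_\nu)$ with nonnegative entries summing to $1$, with distances measured in the maximum norm. For $\theta\in\Delta$, define
\[
m(\theta)=\prod_{j=0}^\nu p_j^{\lceil\theta_j\log M/\log p_j\rceil}.
\]
Then $M\leq m(\theta)\leq PM$, and points in disjoint faces give coprime integers. If $\theta$ and $\theta'$ are within $\eta$ of each other, then corresponding exponents differ by at most $1$, so
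\begin{equation}\label{near}
m(\theta')\text{ divides }Pm(\theta),\qquad\text{and hence}\qquad P\Lambda_{m(\theta)}\subseteq\Lambda_{m(\theta')}.
\end{equation}
We will show that some $m(\theta)$ works. Assume instead that for every $\theta$, the set $\Lambda_{m(\theta)}\cap\mc B$ contains a vector on which $L$ is nonzero.

For $0\leq i\leq D$, let $V_i(\theta)$ be the real span of $\Lambda_{m(\theta)}\cap P^i\mc B$. These are $D+1$ nested nonzero subspaces of $\R^D$, so two consecutive ones coincide. Consequently, $\Delta$ is covered by the sets
\[
E_{i,V}=\{\theta\in\Delta:V_i(\theta)=V_{i+1}(\theta)=V\},
\]
where $0\leq i<D$ and $V$ is a subspace. Only finitely many of these sets are nonempty, and we discard the others. Suppose $\theta\in E_{i,V}$ and $\theta'\in E_{i,V'}$ are within $\eta$ of each other. By \eqref{near}, we have $V=V_i(\theta)\subseteq V_{i+1}(\theta')=V'$, and by symmetry $V=V'$.

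Assign distinct complex numbers $\zeta_V$ of modulus $1$ to the subspaces that occur, and define continuous functions
\[
f_i(\theta)=\sum_V\max\{0,\ \eta/2-\dist(\theta,E_{i,V})\}\,\zeta_V\qquad(0\leq i<D).
\]
By the previous paragraph, each sum has at most one nonzero term, and the map $f=(f_0,\ldots,f_{D-1})$ from $\Delta$ to $\mathbb C^D=\R^{2D}$ never vanishes. Theorem \ref{tverberg} gives points $\theta^{(1)},\ldots,\theta^{(q)}$ in pairwise disjoint faces with the same image under $f$. Choose $i$ such that the common value of $f_i$ is nonzero. The argument of this complex number identifies a single subspace $V$ such that every $\theta^{(t)}$ is within $\eta$ of a point of $E_{i,V}$. The integers $m_t=m(\theta^{(t)})$ are pairwise coprime.

Let $\Gamma=V\cap\Z^D$, and write $L(\Gamma)=g\Z$ with $g\geq0$. By our assumption, $\Gamma$ contains a vector of $\mc B$ on which $L$ is nonzero. Hence
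\begin{equation}\label{gsmall}
1\leq g\leq DH^{\rho+1}.
\end{equation}
Let $Z$ be the number of points of $\Gamma$ in $DP^D\mc B$. Fix $t$, choose $\theta'\in E_{i,V}$ within $\eta$ of $\theta^{(t)}$, and put $m'=m(\theta')$. The subgroup $\Gamma\cap\Lambda_{m'}$ has index $m'/\gcd(m',g)$ in $\Gamma$. It contains a basis of $V$ consisting of vectors in $P^i\mc B$. Every coset has a representative in the parallelepiped spanned by this basis, so the index is at most $Z$. Together with \eqref{near}, this yields
\begin{equation}\label{gcd}
\gcd(m_t,g)\geq\frac{\gcd(m',g)}P\geq\frac M{PZ}=\frac{2DC_1H^d}Z.
\end{equation}

Suppose first that $V$ contains the first $d$ coordinate vectors. Then $g$ divides $x_1,\ldots,x_d$, so none of the primes $p_j$ divides $g$, and $\gcd(m_t,g)=1$. Since $Z\leq C_1H^d$, this contradicts \eqref{gcd}.

Otherwise, one of the first $d$ coordinate vectors lies outside $V$. Deleting that coordinate is injective on $V$, so $Z\leq C_1H^{d-1}$. Now \eqref{gcd} shows that $g$ has $q$ pairwise coprime divisors, each at least $2DH$. Thus $g\geq(2DH)^q>DH^{\rho+1}$, which contradicts \eqref{gsmall}.
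\end{proof}

We now return to words. Fix $W=\varphi(X)$, where $X=\mu^\omega(a)$ and \eqref{growth} holds. We may assume that every letter of $\mc A$ occurs in $X$. Write $\varphi_n=\varphi\circ\mu^n$. There are constants $\kappa_1,\kappa_2>0$ such that
\[
\kappa_1\lambda^n\leq|\varphi_n(b)|\leq\kappa_2\lambda^n\qquad(n\geq0,\ b\in\mc A).
\]
The identity $W=\varphi_n(X)$ cuts $W$ into the images of the letters of $X$, which we call \emph{$n$-tiles}. Every interval of at least $2\kappa_2\lambda^n$ positions contains a whole $n$-tile. For a word $w=b_1\cdots b_t$, put $c(w)=c_{b_1}+\cdots+c_{b_t}$. Since $c(w)=\lim|\varphi_n(w)|/\lambda^n$, we have $c(\mu(w))=\lambda c(w)$. From here on, implied constants may depend on $\mu$, $\varphi$, and $a$, but never on $n$.

The next lemma collects some classical facts and explains the name ``Pisot growth.'' Its last part is the boundedness that underlies Rauzy's fractal \cite{Rauzy}, and we prove it with the prefix decomposition of Dumont and Thomas \cite{DT}.

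\begin{lemma}\label{field}
The number $\lambda$ is an algebraic integer. Let $F=\Q(\lambda)$, and let $\Tr$ denote the trace from $F$ to $\Q$. Then each $c_b$ lies in $F$, and $|\varphi_n(b)|=\Tr(c_b\lambda^n)$ for all large $n$. If $\tau:F\to\mathbb C$ is an embedding other than the identity, then $|\tau(\lambda)|<1$, and $\tau(c(w))$ is bounded as $w$ ranges over the factors of $X$.
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, the sequence $|\varphi_n(b)|$ satisfies the linear recurrence given by the characteristic polynomial of the incidence matrix of $\mu$. Dividing by $\lambda^n$ and letting $n\to\infty$ shows that $\lambda$ is a root of this polynomial, so it is an algebraic integer. Let $\sum_{i=0}^dg_ix^i$ be its minimal polynomial. By \eqref{growth}, the integer $\sum_ig_i|\varphi_{n+i}(b)|$ tends to $0$, so it vanishes for all $n\geq n_0$, say. The trace form is nondegenerate, so there is $c_b'\in F$ with $|\varphi_n(b)|=\Tr(c_b'\lambda^n)$ for $n_0\leq n<n_0+d$. The recurrence extends this equality to all $n\geq n_0$. Hence
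\[
(c_b'-c_b)\lambda^n+\sum_{\tau\neq\mathrm{id}}\tau(c_b')\tau(\lambda)^n\longrightarrow0.
\]
The conjugates of $\lambda$ are distinct. Taking $d$ consecutive values of $n$ and inverting a Vandermonde matrix, we see that each of the $d$ terms tends to $0$. So $c_b'=c_b\neq0$, and $|\tau(\lambda)|<1$ for $\tau\neq\mathrm{id}$.

Every nonempty prefix $w$ of $X$ has the form $\mu(w')w_0$, where $w'$ is a shorter prefix of $X$ and $w_0$ is a prefix of the image of a letter. Iterating, we get $c(w)=\sum_i\lambda^ic(w_i)$, with the words $w_i$ taken from a fixed finite set. Thus $|\tau(c(w))|$ is bounded by a convergent geometric series. Finally, the value of $c$ on a factor is the difference of its values on two prefixes.
\end{proof}

Let $d$ be the degree of $F$ and $\mc O$ its ring of integers, and fix a positive integer $E$ such that $Ec_b\in\mc O$ for every $b$. Let $S_n$ be the set of positive integers $s\leq\lambda^{2n}$ such that some word of length at least $2\kappa_2\lambda^n$ has two occurrences in $W$ at distance $s$.

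\begin{lemma}\label{distances}
Suppose $W$ is $\ell$-power-free for some $\ell$. Then for all large $n$, there is a positive integer $m=O(\lambda^n)$ that divides no element of $S_n$.
\end{lemma}

\begin{proof}
Let $s\in S_n$. The first of the two occurrences contains an $n$-tile $\varphi_n(b)$, starting at position $i$, say. The word $\varphi_n(b)$ also occurs at position $i+s$, though perhaps not as a tile. Let $i'$ be the starting position of the $n$-tile that contains position $i+s$, and put $\delta=i+s-i'$. Then
\begin{equation}\label{shift}
s=|\varphi_n(w)|+\delta,\qquad0\leq\delta<\kappa_2\lambda^n,
\end{equation}
where $w$ is a possibly empty factor of $X$ with $|w|\leq\lambda^n/\kappa_1$.

We first show that, for a given $n$, the offset $\delta$ takes only $O(1)$ values. Let $w'$ be the factor of $X$ of length $\lceil2\kappa_2/\kappa_1\rceil$ whose tiles start at $i'$. Then $\varphi_n(b)$ occurs at position $\delta$ of $\varphi_n(w')$. Since $\varphi_n(b)$ is $\ell$-power-free, its occurrences are more than $\kappa_1\lambda^n/\ell$ apart. The word $\varphi_n(w')$ has length $O(\lambda^n)$, so it contains $O(1)$ of them. There are also only $O(1)$ pairs $(b,w')$. Hence $\delta$ lies in a set of at most $r$ integers, where the set may depend on $n$ but $r$ does not.

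Next we treat the first term in \eqref{shift}. Put $z=Ec(w)\in\mc O$. By Lemma \ref{field}, for large $n$ we have
\[
E|\varphi_n(w)|=\Tr(z\lambda^n),\qquad z=O(\lambda^n),\qquad\tau(z)=O(1)\quad(\tau\neq\mathrm{id}).
\]
By Dirichlet's unit theorem, the logarithmic embedding of the units of $\mc O$ is a full lattice in the hyperplane defined by the product formula. We can therefore choose a unit $\varepsilon$, depending only on $n$, such that $|\varepsilon|$ is within a constant factor of $\lambda^{n(d-1)/d}$ and $|\tau(\varepsilon)|$ is within a constant factor of $\lambda^{-n/d}$ for every $\tau\neq\mathrm{id}$. (If $d=1$, take $\varepsilon=1$.) All conjugates of $z/\varepsilon$ are then $O(\lambda^{n/d})$. Fix a $\Z$-basis $\omega_1,\ldots,\omega_d$ of $\mc O$. For a suitable constant $C_2\geq2$, we can write
\[
z/\varepsilon=y_1\omega_1+\cdots+y_d\omega_d,\qquad y_j\in\Z,\quad|y_j|\leq H:=\lceil C_2\lambda^{n/d}\rceil.
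\]
Setting $x_j=\Tr(\varepsilon\omega_j\lambda^n)\in\Z$, we obtain
\[
Es=y_1x_1+\cdots+y_dx_d+E\delta.
\]

It remains to check the hypotheses of Lemma \ref{modulus}. The integers $x_j$ do not depend on $s$. Both they and the possible values of $E\delta$ are $O(\lambda^{2n})$, so their absolute values are at most $H^\rho$ for some $\rho$ independent of $n$. The $x_j$ generate the group $\Tr(\lambda^n\mc O)$. Since $\lambda$ divides its norm $\Nm(\lambda)$ in $\mc O$, this group contains $d\Nm(\lambda)^n$. So every prime that divides all the $x_j$ divides $Q=d\,|\Nm(\lambda)|$. Lemma \ref{modulus} now gives $m=O(H^d)=O(\lambda^n)$ that divides none of the numbers $Es$ with $s\in S_n$. In particular, $m$ divides no element of $S_n$.
\end{proof}

\subsection*{Words with Large Powers}
Lemma \ref{distances} needs one bound on all exponents, whereas Theorem \ref{pisot} only assumes a bound for each word separately. In our setting the two conditions are the same.

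\begin{lemma}\label{omega}
If $W$ is $\omega$-power-free, then it is $\ell$-power-free for some $\ell$.
\end{lemma}

\begin{proof}
Let $\mc L_i(b)$ be the set of two-letter factors of $\mu^i(b)$. By \eqref{growth}, the length of $\mu^i(b)$ tends to infinity, and once it is at least $2$, the set $\mc L_i(b)$ determines $\mc L_{i+1}(b)$. These sequences of sets are therefore eventually periodic. Choose $t\geq1$ such that $|\mu^t(b)|\geq2$ and $\mc L_{jt}(b)=\mc L_t(b)$ for all $j\geq1$ and all letters $b$.

We claim that no word $\varphi_{n+t}(b)$ has a period $p\leq\kappa_1\lambda^n$. If it did, then $\varphi_n(w)$ would have period $p$ for every $w\in\mc L_t(b)$. Any two positions at distance $p$ in $\varphi_n(\mu^{jt}(b))$ lie in the image of two consecutive letters, so this word would have period $p$ for every $j$. Then $W$ would have arbitrarily long factors of period $p$, and some word of length $p$ would occur with arbitrarily large exponent. This proves the claim.

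Now let $z^\ell$ be a factor of $W$, with $z$ nonempty and $\ell\geq2\kappa_2\lambda^t$. Choose $n\geq0$ such that $2\kappa_2\lambda^{n+t}\leq\ell|z|<2\kappa_2\lambda^{n+t+1}$. Then $z^\ell$ contains an $(n+t)$-tile, which has period $|z|$. By the claim, $|z|>\kappa_1\lambda^n$, and so $\ell<2\kappa_2\lambda^{t+1}/\kappa_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pisot}]
Clearly (3) implies (2). Suppose that (2) holds and that every power of a nonempty word $u$ occurs in $W$. Take $k=|u|+1$, and consider the start of a power of $u$ of length at least $Ck^2$. The anti-power provided by (2) at this position consists of $k$ distinct factors of $u^\omega$ of the same length. There are at most $|u|$ such factors, so this is impossible. Thus (2) implies (1).

Now assume (1). By Lemmas \ref{omega} and \ref{distances}, for all large $n$ there is a positive integer of size $O(\lambda^n)$ that divides no element of $S_n$. Let $m_n$ be its least multiple that is at least $2\kappa_2\lambda^n$. Then $m_n$ divides no element of $S_n$ either, and there are constants $C_3$ and $n_1$ such that $m_n\leq C_3\lambda^n$ for all $n\geq n_1$.

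Given $k$, let $n\geq n_1$ be minimal with $\lambda^n\geq C_3k$, and put $m=m_n$. Then $m=O(k)$. If a factor of $W$ of length $km$ had two equal blocks of length $m$, then their distance would be a positive multiple of $m$ smaller than $km\leq\lambda^{2n}$. Since $m\geq2\kappa_2\lambda^n$, this distance would belong to $S_n$, a contradiction. Hence (3) holds.
\end{proof}

\textit{Remark.} The linear bound is optimal for every word of Pisot growth. Indeed, if $n$ is minimal with $\kappa_1\lambda^n\geq m$, then every factor of $W$ of length $m$ lies within two consecutive $n$-tiles. So there are $O(m)$ such factors, and a $k$-anti-power with block length $m$ can occur only if $k=O(m)$.

\section{Further Work}
Theorem \ref{ramsey} leaves a factor of $\log k$ undetermined when $\ell$ is small compared with $k^2$. The logarithm enters only through the density of the primes in Proposition \ref{upper}, and we do not know whether it can be removed. For fixed $k\geq4$ and large $\ell$, our bounds place $N(\ell,k)/\ell$ between $\lfloor k^2/4\rfloor-o(1)$ and $4k^2$. It would be interesting to find the correct replacement for the conjectured coefficient $2k-4$.

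Theorem \ref{pisot} decides Conjecture \ref{conj} for every word of Pisot growth, but we do not claim that Pisot growth is necessary for a linear bound. A classification of all morphic words with this property, as proposed in \cite{BD}, would have to handle morphisms with further eigenvalues on or outside the unit circle, where the boundedness in Lemma \ref{field} can fail. Finally, our block lengths come from an existence theorem, and the resulting constants are very large. Even for the Tribonacci word, we would like to see an explicit sequence of block lengths that works.

\end{document}
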